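\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Exact Ramsey numbers for long loose paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending a question of Gy\'arf\'as and Raeisi, Omidi and Shahsiah conjectured that, for $k\ge 3$ and $n\ge m\ge 3$, the Ramsey number of the $k$-uniform loose cycles with $n$ and $m$ edges is $(k-1)n+\lfloor (m-1)/2\rfloor$, and that it increases by one if the longer cycle, or both cycles, are replaced by loose paths. We prove this conjecture for every uniformity $k$, every $n$ which is sufficiently large in terms of $k$ and every $3\le m\le n$. We also show that the threshold Ramsey multiplicity of the loose path or cycle with $n$ edges is at least $(cn)^{(k-1)n}$ for some $c=c(k)>0$, which is best possible apart from the value of $c$.
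\end{abstract}

\section{Introduction}

Given $k$-uniform hypergraphs, or \emph{$k$-graphs}, $H_1$ and $H_2$, the \emph{Ramsey number} $r(H_1,H_2)$ is the least $N$ for which every red/blue coloring of the edges of the complete $k$-graph $K_N^{(k)}$ has a red copy of $H_1$ or a blue copy of $H_2$. When $k=2$, paths and cycles are among the rare examples whose Ramsey numbers are known exactly, by work of Gerencs\'er and Gy\'arf\'as~\cite{GG}, Rosta~\cite{Ros} and Faudree and Schelp~\cite{FS}. This paper is about the corresponding problem for $k\ge 3$.

The \emph{loose cycle} $C_n=C_n^{(k)}$ has $n$ edges in a cyclic order, where consecutive edges share exactly one vertex and all other pairs of edges are disjoint. We call the shared vertices \emph{joints}. The \emph{loose path} $P_n=P_n^{(k)}$ is defined in the same way from a linear order. Writing $v(H)$ for the number of vertices of $H$, we have $v(C_n)=(k-1)n$ and $v(P_n)=(k-1)n+1$. Haxell, {\L}uczak, Peng, R\"odl, Ruci\'nski, Simonovits and Skokan~\cite{HLPRRSS} determined $r(C_n,C_n)$ asymptotically for $k=3$, and Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi~\cite{GSS} then showed that
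\[r(C_n,C_n)=(k-1/2+o(1))n\]
for every $k\ge 3$.

The lower bound comes from a simple coloring. Let $H_1$ and $H_2$ be loose paths or cycles with $n$ and $m$ edges. Take disjoint sets $A$ and $B$ with $|A|=v(H_1)-1$ and $|B|=\lceil m/2\rceil-1$, and color an edge red if it lies inside $A$ and blue otherwise. The set $A$ is too small to hold $H_1$. Every vertex of $H_2$ is in at most two edges, so $B$ cannot meet all $m$ edges of a copy of $H_2$. Hence
\begin{equation}\label{eq:lower}
r(H_1,H_2)\ge v(H_1)+\lceil m/2\rceil-1.
\end{equation}
Gy\'arf\'as and Raeisi~\cite{GR} showed that this is sharp for loose triangles and quadrangles and asked whether it is sharp for all $n\ge m\ge 3$ when $k=3$. Omidi and Shahsiah~\cite{OS3} answered their question positively and then proposed that the same holds in all uniformities.

\begin{conjecture}[\cite{OSconj}]\label{conj:main}
For all $k\ge 3$ and $n\ge m\ge 3$,
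\[r(P_n,P_m)=r(P_n,C_m)=r(C_n,C_m)+1=(k-1)n+\left\lfloor\frac{m+1}{2}\right\rfloor.\]
\end{conjecture}

Several further cases are known. Omidi and Shahsiah proved the conjecture when $m=3$~\cite{OSconj}, and proved the formula for cycles when $n=m$ and $k\ge 8$~\cite{OSdiag} and when $k=4$ and either $n>m$ or $n=m$ is odd~\cite{OS4}. Shahsiah~\cite{Sh} treated $k=5$ with $n\ge\lfloor 3m/2\rfloor$. As far as we know, infinitely many pairs $(n,m)$ remained open for each $k\ge 4$, including diagonal pairs when $4\le k\le 7$. Our main result leaves only finitely many for each $k$.

\begin{theorem}\label{thm:main}
For every $k\ge 3$, there is $n_0$ such that the following holds. If $H_1$ and $H_2$ are $k$-uniform loose paths or cycles with $n\ge n_0$ and $m\ge 3$ edges, respectively, and $v(H_1)\ge v(H_2)$, then
\[r(H_1,H_2)=v(H_1)+\lceil m/2\rceil-1.\]
In particular, Conjecture~\ref{conj:main} holds whenever $n\ge n_0$ and $3\le m\le n$.
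\end{theorem}

The proof uses a regularity lemma, so $n_0$ is very large, and it does not settle the cases of the conjecture with $n<n_0$. On the other hand, it produces many copies rather than just one. Following Harary and Prins~\cite{HP}, define the \emph{threshold Ramsey multiplicity} $\mu(H)$ to be the least number of monochromatic copies of $H$ in a two-coloring of $K_N^{(k)}$ with $N=r(H,H)$. Conlon, Fox, Sudakov and Wei~\cite{CFSW} proved that $\mu(H)\ge(cn)^n$ when $H$ is an odd graph cycle of length $n$. We obtain the following analogue.

\begin{theorem}\label{thm:mult}
For every $k\ge 3$, there is $c>0$ such that $\mu(C_n)\ge (cn)^{(k-1)n}$ and $\mu(P_n)\ge (cn)^{(k-1)n}$ for all $n\ge 3$.
\end{theorem}

Since $K_N^{(k)}$ contains at most $N^{v(H)}$ copies of $H$, only the constant $c$ can be improved.

Our strategy is the one used for odd cycles in~\cite{CFSW}. A stability lemma says that either the reduced graph of a regular partition has a monochromatic structure with room to spare, in which case cycles can be built and counted greedily, or the coloring resembles the extremal one, in which case the atypical vertices can be dealt with directly. In~\cite{CFSW}, this dichotomy comes from a theorem of Nikiforov and Schelp about cycles in graphs. The main new point here is a replacement for that theorem, which we prove by using linear programming duality to pass to a problem about convex sets in the plane. The use of connected structures in the reduced graph goes back to {\L}uczak~\cite{Lu} and, for loose cycles, to~\cite{HLPRRSS,GSS}. Our planar argument is based on a red edge and a blue edge which differ in a single vertex, a device familiar from the two-color Ramsey problem for hypergraph matchings (see~\cite{AFL}).

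\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:mult}}

Fix $k\ge 3$ and write $h=k-1$. Let $H_1$ and $H_2$ be as in Theorem~\ref{thm:main}, so that $3\le m\le n$, and set $N=v(H_1)+\lceil m/2\rceil-1$. Then
\begin{equation}\label{eq:N}
|N-hn-m/2|\le 1,\qquad N\le kn\qquad\text{and}\qquad N\ge v(H_2)+\lceil n/2\rceil-1.
\end{equation}
The last inequality is clear if $n=m$, while for $n>m$ it follows from $v(H_1)-v(H_2)\ge h(n-m)-1\ge n-m$.

An \emph{embedding} of $H$ in a given color is an injection from $V(H)$ to $V(K_N^{(k)})$ which sends every edge to an edge of that color. We say that $H$ is \emph{abundant} in that color if it has at least $e^{-Cn}n^{v(H)}$ such embeddings, where $C$ is a sufficiently large constant depending only on $k$. We will show that, for $n$ sufficiently large, in every two-coloring of $K_N^{(k)}$,
\begin{equation}\label{eq:goal}
\text{$H_1$ is abundant in red or $H_2$ is abundant in blue.}
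\end{equation}
An abundant $k$-graph has at least one embedding, so \eqref{eq:lower} and \eqref{eq:goal} give Theorem~\ref{thm:main}. As $C_n$ and $P_n$ have at most $2n(k!)^n$ automorphisms, taking $H_1=H_2$ gives Theorem~\ref{thm:mult} for large $n$. The remaining values of $n$ are covered by decreasing $c$.

\subsection{Preliminaries}

For disjoint vertex sets $V_1,\dots,V_k$ in a $k$-graph, their \emph{density} is the number of edges with one vertex in each set, divided by $|V_1|\cdots|V_k|$. The tuple $(V_1,\dots,V_k)$ is \emph{$\epsilon$-regular} if its density differs by at most $\epsilon$ from that of any tuple $(W_1,\dots,W_k)$ with $W_i\subset V_i$ and $|W_i|\ge\epsilon|V_i|$ for all $i$. We only need the weak form of hypergraph regularity~\cite{Chung}.

\begin{lemma}[Weak regularity lemma]\label{lem:reg}
For all $\epsilon>0$ and $M_1$, there is $M_0$ such that every $k$-graph with $N$ vertices, $N$ sufficiently large, has disjoint vertex sets $V_1,\dots,V_M$ of a common size $L$, with $M_1\le M\le M_0$ and $ML\ge(1-\epsilon)N$, such that all but at most $\epsilon M^k$ of the $k$-subsets of $\{V_1,\dots,V_M\}$ are $\epsilon$-regular.
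\end{lemma}

In a two-coloring of $K_N^{(k)}$, regularity in red and regularity in blue are equivalent. Given such sets $V_1,\dots,V_M$, which we call \emph{clusters}, the \emph{$(\epsilon,d)$-reduced graph} is the $k$-graph on $\{1,\dots,M\}$ whose edges correspond to the $\epsilon$-regular tuples. An edge receives each color whose density in the tuple is at least $d$. We always have $d\le 1/2$, so every edge gets one or both colors.

A \emph{red component} of such a two-colored $k$-graph is a connected component of the graph which joins two vertices if they lie in a common red edge. Blue components are defined likewise. The next definition records how the edges of a loose cycle use up the clusters, each joint being shared between two edges.

\begin{definition}[Packing]
A \emph{step} in a red component is a pair $(e,\{a,b\})$, where $e$ is a red edge in the component and $a,b$ are distinct vertices of $e$. It puts load $1/2$ on each of $a$ and $b$ and load $1$ on every other vertex of $e$, so load $h$ in all. A \emph{packing} is a non-negative linear combination of steps which puts load at most $1$ on every vertex, and its \emph{weight} is the total load. The same terms apply to blue components.
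\end{definition}

We also need the local lemma for random injections. Let $\phi$ be a uniformly random injection from one finite set to another. An event is \emph{canonical} if it states that $\phi$ extends a given partial injection. Two canonical events \emph{overlap} if the domains or the ranges of their partial injections intersect.

\begin{lemma}\label{lem:LLL}
Let $E_1,\dots,E_t$ be canonical events such that, for each $i$, the events overlapping $E_i$, including $E_i$ itself, have probabilities summing to at most $1/4$. Then the probability that none of the events occurs is at least $16^{-\sum_i\mathbb{P}(E_i)}$.
\end{lemma}

Indeed, Lu and Sz\'ekely~\cite{LS} showed that joining overlapping events gives a negative dependency graph. The lopsided local lemma with $x_i=2\mathbb{P}(E_i)\le 1/2$ then gives the lower bound $\prod_i(1-x_i)\ge 4^{-\sum_i x_i}$.

\subsection{The stability lemma}

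To recognize the coloring behind \eqref{eq:lower}, it will be enough to locate its large monochromatic part.

\begin{definition}[Extremal coloring with parameter $\lambda$]
A two-coloring of $K_N^{(k)}$ is \emph{extremal with parameter $\lambda$} if there is a set $A$ with $|A|\ge(h-\lambda)n$ such that either at most $\lambda\binom{|A|}{k}$ edges inside $A$ are blue, or $m\ge n/2$ and at most $\lambda\binom{|A|}{k}$ edges inside $A$ are red.
\end{definition}

\begin{lemma}\label{lem:stab}
For every $0<\lambda<1$, there are $0<\delta,d<1/2$ such that, for each sufficiently small $\epsilon>0$, there is $M_0$ with the following property. If $n$ is sufficiently large, then every two-coloring of $K_N^{(k)}$ satisfies at least one of the following:
\begin{itemize}
\item \textbf{Case 1:} There are $M\le M_0$ clusters of a common size $L\ge n/M_0$ whose $(\epsilon,d)$-reduced graph has a red component with a packing of weight at least $(hn+\delta n)/L$ or a blue component with a packing of weight at least $(hm+\delta n)/L$.
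\item \textbf{Case 2:} The coloring is extremal with parameter $\lambda$.
\end{itemize}
\end{lemma}

The lemma is proved in Section~\ref{sec:stab}. Before that, we show that each of its cases implies \eqref{eq:goal}. The constants are chosen in this order: $\lambda$ is given by Lemma~\ref{lem:extremal} below, $\delta$ and $d$ by Lemma~\ref{lem:stab}, then $\epsilon$ is taken sufficiently small and, finally, $n$ sufficiently large.

\subsection{Colorings satisfying Case 1 of Lemma~\ref{lem:stab}}

\begin{lemma}\label{lem:embed}
For all $0<\theta<1/4$ and $d>0$, there is $c_1>0$ such that the following holds if $\epsilon$ is sufficiently small in terms of $k$, $\theta$ and $d$, and $L$ is sufficiently large in terms of these and $M$. Suppose that the $(\epsilon,d)$-reduced graph of $M$ clusters of size $L$ has a red component with a packing of weight $w$. Then, for every integer $\ell$ with $3\le\ell\le(1-3\theta)wL/h$, there are at least $(c_1L)^{h(\ell-3)}$ red embeddings of $C_\ell$. The same holds for blue.
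\end{lemma}

\begin{proof}
We first assign the vertices of $C_\ell$ to clusters. Consider a closed walk $a_0,a_1,\dots,a_\ell=a_0$ made of steps $(e_j,\{a_{j-1},a_j\})$ in the component. It assigns the $j$th joint of $C_\ell$ to $V_{a_j}$ and the other $k-2$ vertices of the $j$th edge to the clusters indexed by $e_j\setminus\{a_{j-1},a_j\}$, one to each. We need such a walk which assigns at most $(1-2\theta)L$ vertices to every cluster.

If $\ell\le L/2$, we use a single red edge. It contains three distinct vertices, so it supports closed walks of all lengths at least $2$, and any such walk of length $\ell$ will do. If $\ell>L/2$, we begin with a closed walk of length at most $2M+3$ which visits every vertex of the component and whose length has the same parity as $\ell$. It is obtained by going around a spanning tree and, if necessary, around a triangle inside one edge. We then insert return trips $a,b,a$ until the length is $\ell$, using a step with coefficient $x$ in the packing for at most $\lceil(1-3\theta)Lx/2\rceil$ trips. The coefficients sum to $w/h$, so there are enough trips available. Each trip assigns to a cluster twice the load of its step. Therefore, each cluster receives at most $(1-3\theta)L+O_{k,M}(1)\le(1-2\theta)L$ vertices.

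The embedding uses the following observation. Let $(e,\{a,b\})$ be a step and let $W_i\subset V_i$, for $i\in e\setminus\{a\}$, be sets of size at least $\theta L/2$. Call $u\in V_a$ \emph{typical} if it forms a red edge with at least $\frac d2\prod_i|W_i|$ elements of $\prod_iW_i$. By regularity, all but at most $\epsilon L$ vertices of $V_a$ are typical. By averaging, each typical $u$ has a set $\Gamma(u)\subset W_b$ of size at least $d\theta L/8$ such that, for every $u'\in\Gamma(u)$, at least $\frac d4(\theta L/2)^{k-2}$ of these red edges contain $u'$.

Reserve a set $Q_i\subset V_i$ of size $\lfloor\theta L\rfloor$ for each $i$ and let $U_i$ denote the currently unused part of $V_i\setminus Q_i$, which will always have size at least $\theta L$. Choose $u_0\in U_{a_0}$ which is typical for the first step with respect to the sets $U_i$ and for the last step with respect to the sets $Q_i$.

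For $j=1,\dots,\ell-3$ in turn, we embed the $j$th edge. The vertex $u_{j-1}$ is typical for the $j$th step with respect to the sets $U_i$ as they were when it was chosen, and fewer than $k$ vertices have been used since then. Choose an unused $u_j\in\Gamma(u_{j-1})$ which is typical for the next step with respect to the current sets $U_i$. There are at least $d\theta L/8-\epsilon L-k$ ways to do this. There are then at least $\frac d4(\theta L/2)^{k-2}-kL^{k-3}$ ways to complete $\{u_{j-1},u_j\}$ to a red edge with unused vertices. For a suitable $c_1$, this gives at least $(c_1L)^h$ choices for each $j$.

It remains to close the cycle. The unused part of $\Gamma(u_{\ell-3})$ in $U_{a_{\ell-2}}$ and the set $\Gamma(u_0)$ in $Q_{a_{\ell-1}}$ both have size at least $\epsilon L$. By the regularity of the tuple $e_{\ell-1}$, there is a red edge with a vertex $u_{\ell-2}$ in the first set, a vertex $u_{\ell-1}$ in the second and its other vertices in the appropriate sets $U_i$. We take this as the $(\ell-1)$st edge. Finally, we complete $\{u_{\ell-3},u_{\ell-2}\}$ to a red edge avoiding the at most $2k$ recently used vertices, and $\{u_{\ell-1},u_0\}$ to a red edge using reserved vertices.
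\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} for colorings satisfying Case 1 of Lemma~\ref{lem:stab}]
Let $\ell_0=n$ if the packing is red and $\ell_0=m$ if it is blue, and take $\theta=\delta/(6k)$. The weight $w$ of the packing satisfies
\[(1-3\theta)wL\ge(1-3\theta)(h\ell_0+\delta n)\ge h\ell_0+\delta n/2\ge h(\ell_0+1).\]
Since $L\ge n/M_0$, Lemma~\ref{lem:embed} shows that both $C_{\ell_0}$ and $C_{\ell_0+1}$ are abundant in the relevant color. Deleting an edge from $C_{\ell_0+1}$, together with its $k-2$ vertices of degree one, leaves $P_{\ell_0}$. Each embedding of this path extends to the cycle in at most $N^{k-2}$ ways, so $P_{\ell_0}$ is abundant as well.
\end{proof}

\subsection{Colorings satisfying Case 2 of Lemma~\ref{lem:stab}}

We will embed a few vertices by hand and the rest at random. The following claim handles the random part.

\begin{claim}\label{claim:random}
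Let $J$ be a loose path or cycle with at most $n$ edges and fix a color. Let $\psi$ be an injection from a subset of $V(J)$ to $V(K_N^{(k)})$ which sends every edge inside its domain to an edge of that color. Let $U$ be a set, disjoint from the image of $\psi$, with at least as many vertices as remain to be embedded, and extend $\psi$ to $\phi$ by a uniformly random injection into $U$. For an edge $f$ of $J$ and $u\in U$, let $p(f)$ be the probability that $\phi(f)$ has the wrong color and $p(f,u)$ the probability that it has the wrong color and contains $u$. If
\[p(f)\le\frac1{8k}\quad\text{for all }f\qquad\text{and}\qquad\sum_fp(f,u)\le\frac1{8k}\quad\text{for all }u\in U,\]
then $\phi$ is an embedding in the given color with probability at least $2^{-n}$.
\end{claim}

\begin{proof}
For each edge $f$, take one canonical event for every way of placing the unembedded vertices of $f$ which gives it the wrong color. An edge of $J$ meets at most three edges, including itself, and the range of an event has at most $k$ vertices. Hence the events overlapping a given one have total probability at most $(3+k)/(8k)\le 1/4$. Lemma~\ref{lem:LLL} gives the lower bound $16^{-n/(8k)}\ge 2^{-n}$.
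\end{proof}

The next lemma is where the exact value of $N$ is used.

\begin{lemma}\label{lem:extremal}
There is $0<\lambda<1$ such that the following holds for $n$ sufficiently large. Let $J_1$ and $J_2$ be loose paths or cycles with $a$ and $b$ edges, where $n/2\le a\le n$ and $3\le b\le n$, and suppose that $v(J_1)+\lceil b/2\rceil-1\le N\le kn$. If a two-coloring of $K_N^{(k)}$ has a set $A$ with $|A|\ge(h-\lambda)n$ which spans at most $\lambda\binom{|A|}{k}$ blue edges, then $J_1$ is abundant in red or $J_2$ is abundant in blue.
\end{lemma}

\begin{proof}
Choose $\eta$ sufficiently small in terms of $k$ and then $\lambda$ sufficiently small in terms of $\eta$ and $k$. Implicit constants in this proof depend only on $k$. We will use that $j!\ge e^{-n}n^j$ for all integers $j\ge 0$.

Let $A_0$ consist of the vertices of $A$ which lie in at most $\sqrt\lambda N^h$ blue edges inside $A$. Then $|A\setminus A_0|\le\sqrt\lambda|A|$, so $|A_0|\ge(h-k\sqrt\lambda)n$. Let $B$ consist of the vertices outside $A_0$ which form a red edge with fewer than $\eta n^h$ of the $h$-subsets of $A_0$.

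\medskip\noindent\textbf{Suppose first that $|B|\ge\lceil b/2\rceil$.}
There is a set $T$ of $\lceil b/2\rceil$ vertices of $J_2$ which meets every edge exactly once. Indeed, take the joints between edges $1$ and $2$, between edges $3$ and $4$, and so on, adding a vertex of degree one from the last edge if $b$ is odd. Fix $B'\subset B$ with $|B'|=|T|$ and let $\psi$ be any bijection from $T$ to $B'$.

At most $\eta n^k$ red edges have one vertex in $B'$ and the rest in $A_0$. Delete from $A_0$ every vertex lying in more than $\sqrt\eta n^h$ of these edges and call the remaining set $U$. At most $h\sqrt\eta n$ vertices are deleted, so
\[|U|\ge(h-1/4)n\ge(h-1/2)b+1\ge v(J_2)-|T|.\]
We apply Claim~\ref{claim:random} in blue. Since each vertex of $T$ is in at most two edges of $J_2$,
\[p(f)\le\eta n^h\Big/\binom{|U|}{h}=O(\eta)\qquad\text{and}\qquad\sum_fp(f,u)\le2\sqrt\eta n^h\Big/\binom{|U|}{h}=O(\sqrt\eta),\]
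so the claim applies. Summing over the choices for $\psi$, the number of blue embeddings of $J_2$ is at least
\[|T|!\,(v(J_2)-|T|)!\,2^{-n}\ge(2e^2)^{-n}n^{v(J_2)}.\]

\medskip\noindent\textbf{Suppose now that $|B|\le\lceil b/2\rceil-1$.}
Then at least $v(J_1)$ vertices lie outside $B$. Choose a set $S$ of exactly $v(J_1)$ such vertices with either $S\subset A_0$ or $S\supset A_0$. Let $X=S\setminus A_0$ and $t=|X|$, noting that $t\le2k\sqrt\lambda n$ and that $A_0\subset S$ if $t>0$.

Order $X$ as $x_1,\dots,x_t$. For each $i$ in turn, choose a red edge consisting of $x_i$ and $h$ vertices of $A_0$, disjoint from the edges already chosen. Since $x_i\notin B$, there are at least $\eta n^h-htN^{h-1}\ge\eta n^h/2$ choices. As $3t\le a$, we may define $\psi$ by sending edge number $3i-1$ of $J_1$ to the $i$th chosen edge, with a vertex of degree one going to $x_i$. This gives at least $t!(\eta n^h/2)^t$ choices for $\psi$. Every other edge of $J_1$ has at most one vertex in the domain of $\psi$, and any such vertex is sent to $A_0$.

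Let $U$ be the unused part of $S$, so that $U\subset A_0$ and $|U|=v(J_1)-kt\ge n/2$. We apply Claim~\ref{claim:random} in red. By the definition of $A_0$, we have $p(f)=O(\sqrt\lambda)$ for every $f$, and $p(f,u)=O(\sqrt\lambda/n)$ if $f$ misses the domain of $\psi$. At most $2t$ edges are partly embedded by $\psi$, and for these we use the trivial bound $p(f,u)\le k/|U|$. Thus $\sum_fp(f,u)=O(\sqrt\lambda)$ and the claim applies. The number of red embeddings of $J_1$ is therefore at least
\[t!\,(\eta n^h/2)^t\,(v(J_1)-kt)!\,2^{-n}\ge\left(\frac{\eta}{4e^2}\right)^nn^{v(J_1)},\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} for colorings satisfying Case 2 of Lemma~\ref{lem:stab}]
If $A$ spans few blue edges, apply Lemma~\ref{lem:extremal} with $(J_1,J_2)=(H_1,H_2)$. Otherwise, $m\ge n/2$ and $A$ spans few red edges. In this case, \eqref{eq:N} allows us to apply the lemma with the colors exchanged and $(J_1,J_2)=(H_2,H_1)$.
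\end{proof}

\subsection{Proof of Lemma~\ref{lem:stab}}\label{sec:stab}

For real numbers $t_1,\dots,t_k$, define
\[\Phi(t_1,\dots,t_k)=\frac1h\min_{i\ne j}\left(t_1+\dots+t_k-\frac{t_i+t_j}{2}\right).\]
This function is continuous, symmetric and non-decreasing in each variable, and its value lies between the smallest and the largest of the $t_i$. For a function $y$ on the vertices and a $k$-set $e$, we write $\Phi(y|_e)$ for its value on the numbers $y(v)$ with $v\in e$.

By linear programming duality, the maximum weight of a packing in a red component equals the minimum of $\sum_vy(v)$ over non-negative functions $y$ with $\Phi(y|_e)\ge1$ for every red edge $e$ in the component. We call a minimizer an \emph{optimal cover} of the component, and similarly for blue. An optimal cover vanishes outside its component. It also takes values in $[0,2h]$, since a single value of $2h$ on $e$ already ensures that $\Phi(y|_e)\ge1$.

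A red cover $y$ and a blue cover $z$ together place each vertex at a point of the plane. The next lemma describes the resulting configurations. We write $y(p)$ and $z(p)$ for the two coordinates of a point $p$.

\begin{lemma}\label{lem:plane}
Let $0<\beta\le\alpha$ satisfy $\alpha+\beta/(2h)=1$. Let $\pi$ be a probability measure on $[0,2h]^2$ with support $K$ whose mean is coordinatewise at most $(\alpha,\beta)$. Suppose that all $p_1,\dots,p_k\in K$, not necessarily distinct, satisfy
\begin{equation}\label{eq:either}
\Phi(y(p_1),\dots,y(p_k))\ge1\qquad\text{or}\qquad\Phi(z(p_1),\dots,z(p_k))\ge1.
\end{equation}
Then $\pi$ has mass $\alpha$ at $(1,0)$ and mass $1-\alpha$ at $(0,2h)$, or else $\alpha=\beta$ and the same holds with the coordinates exchanged.
\end{lemma}

\begin{proof}
Consider the linear functions $f=y+z/(2h)$ and $g=y/(2h)+z$ and the open convex set $D=\{f<1\}\cap\{g<1\}$. The point $u=(\alpha,\beta)$ has $f(u)=1$ and $g(u)\le1$, and both of its coordinates are less than $1$.

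\begin{claim}\label{claim:segment}
For all $p,q\in K$, the segment $[p,q]$ is disjoint from $D$. If it contains $u$, then $\{p,q\}=\{(1,0),(0,2h)\}$, or else $\alpha=\beta$ and $\{p,q\}=\{(0,1),(2h,0)\}$.
\end{claim}

\begin{proof}
Applying \eqref{eq:either} to constant tuples shows that each point of $K$ has a coordinate which is at least $1$. If the same coordinate is at least $1$ at both $p$ and $q$, then $[p,q]$ misses both $D$ and $u$. We may therefore assume that $y(p)\ge1>y(q)$ and $z(q)\ge1>z(p)$.

Start with $k$ copies of $q$ and replace them by copies of $p$, one at a time. The second alternative of \eqref{eq:either} holds at the start and fails at the end. Hence there is a multiset $S$ of $h$ points from $\{p,q\}$ such that $S$ together with $q$ satisfies the second alternative and $S$ together with $p$ satisfies the first. Let $\sigma$ be the sum of the points of $S$ and, for $s\in S$, let
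\[w_s=\frac{\sigma-s/2+p/2+q/2}{h+1/2}\in[p,q].\]
Bound the minimum in the definition of $\Phi$ by using the pair formed by $s$ and the additional point. This gives
\begin{equation}\label{eq:w}
h\le(h+1/2)\,y(w_s)-y(q)/2\qquad\text{and}\qquad h\le(h+1/2)\,z(w_s)-z(p)/2.
\end{equation}
So both coordinates of $w_s$ are at least $\gamma=h/(h+1/2)$. As $f(\gamma,\gamma)=g(\gamma,\gamma)=1$, we have $f(w_s)\ge1$ and $g(w_s)\ge1$. Since also $f(p)\ge1$ and $g(q)\ge1$, it follows that $f\ge1$ on $[p,w_s]$ and $g\ge1$ on $[w_s,q]$. This proves the first assertion.

Now suppose that $u\in[p,q]$, noting that $u\ne p,q$. If $u\in[p,w_s]$, then $f(u)=1$ forces $f(w_s)=1$, while if $u\in[w_s,q]$, then $g(u)\le1$ forces $g(w_s)=1$. Either way, $w_s=(\gamma,\gamma)$, and \eqref{eq:w} gives $y(q)=z(p)=0$. This holds for every $s\in S$, but the choices $s=p$ and $s=q$ would give different points $w_s$. Hence all the points of $S$ are equal.

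If they equal $p$, then $hp+q/2=(h,h)$, so $p=(1,0)$ and $q=(0,2h)$. If they equal $q$, then $q=(0,1)$ and $p=(2h,0)$. In the latter case, $g=1$ on the whole segment, so $g(u)=f(u)$ and $\alpha=\beta$.
\end{proof}

The convex hull of $K$ is disjoint from $D$. Otherwise, moving in the direction $(-1,-1)$ from a common point would lead to a boundary point of the hull which is still in $D$. Such a point lies on a segment between two points of $K$, contradicting Claim~\ref{claim:segment}.

In particular, the mean of $\pi$ is not in $D$. Every point other than $u$ which is coordinatewise at most $u$ lies in $D$, so the mean is exactly $u$. Take a line separating $D$ from the convex hull of $K$. It passes through $u$, as $u$ lies in the hull and in the closure of $D$. Since $\pi$ is supported on one side of this line and has its mean on the line, $K$ is contained in the line.

Let $p$ and $q$ be the extreme points of $K$, so that $u\in[p,q]$. By Claim~\ref{claim:segment}, after exchanging the coordinates if necessary when $\alpha=\beta$, we have $p=(1,0)$ and $q=(0,2h)$. If $K$ contained a point $(1-\tau,2h\tau)$ with $0<\tau<1$, then this point together with $h\ge2$ copies of $p$ would give the values $1-\tau/h$ and $\tau$ in \eqref{eq:either}, which is impossible. Thus $K=\{p,q\}$, and the masses are determined by the mean.
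\end{proof}

We now deduce a stability result for reduced graphs by compactness.

\begin{lemma}\label{lem:reduced}
For every $\kappa>0$, there is $\delta>0$ such that the following holds for all $0\le\beta\le\alpha$ with $\alpha+\beta/(2h)=1$. Suppose that all but at most $\delta M^k$ of the $k$-subsets of a set of $M\ge1/\delta$ vertices are colored red, blue or both. Suppose also that all packings in red components have weight at most $(\alpha+\delta)M$ and all packings in blue components have weight at most $(\beta+\delta)M$. Then some set of at least $(\alpha-\kappa)M$ vertices spans at most $\kappa M^k$ blue edges, or else $\beta\ge\alpha-\kappa$ and some such set spans at most $\kappa M^k$ red edges.
\end{lemma}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $\delta\to0$, so that $M\to\infty$. We pass to subsequences freely and, in particular, assume that the two parameters converge. From now on, $\alpha$ and $\beta$ denote their limits.

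Suppose first that $\beta=0$. A matching with $j$ edges gives a packing of weight $hj$. So, in each blue component $Y$, the vertices of a maximal blue matching form a set of size $o(M)$ which meets all blue edges in $Y$. Summing the resulting bound $o(M)|Y|^{k-1}$ over the components shows that there are $o(M^k)$ blue edges in all, a contradiction. We may therefore assume that $0<\beta\le\alpha<1$.

\begin{claim}\label{claim:comp}
There are a red component $X$ and a blue component $Y$, with optimal covers $y$ and $z$, such that all but $o(M^k)$ of the $k$-sets $e$ have the following properties:
\begin{enumerate}
\item $\Phi(y|_e)\ge1$ or $\Phi(z|_e)\ge1$.
\item If $e\not\subset Y$, then $\Phi(y|_e)\ge1$, and if $e\not\subset X$, then $\Phi(z|_e)\ge1$.
\end{enumerate}
\end{claim}

\begin{proof}
We first show that some component has $(1-o(1))M$ vertices. If not, then, for some fixed $\rho>0$, we can group the components of each color to get two partitions $X_1\cup X_2$ and $Y_1\cup Y_2$ of the vertex set, with all parts of size at least $\rho M$, such that no red edge crosses the first and no blue edge crosses the second. After possibly exchanging $Y_1$ and $Y_2$, both $X_1\cap Y_1$ and $X_2\cap Y_2$ have size at least $\rho M/2$. The $\Omega(M^k)$ sets meeting both of these are uncolored, a contradiction.

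The rest of the argument only uses that $\alpha,\beta<1$, so we may assume that this large component is a red component $X$. Let $y$ be an optimal cover of $X$ and let $W=\{v\in X:y(v)<1\}$. Since $\sum_vy(v)\le(\alpha+o(1))M$, we have $|W|\ge(1-\alpha-o(1))M$. No red edge lies inside $W$, so all but $o(M^k)$ of its $k$-subsets are blue. It follows that some blue component $Y$ contains all but $o(M)$ vertices of $W$, as otherwise $W$ would split into two parts of size $\Omega(M)$ with no blue edge meeting both. Let $z$ be an optimal cover of $Y$.

All but $o(M^k)$ of the $k$-sets $e$ are colored, lie in $X$ and avoid $W\setminus Y$. Consider such a set. If it is red, then $\Phi(y|_e)\ge1$. If it is blue and lies in $Y$, then $\Phi(z|_e)\ge1$. If it is blue and does not lie in $Y$, then it is disjoint from $Y$ and hence from $W$, so $y\ge1$ on $e$ and again $\Phi(y|_e)\ge1$. Both properties follow.
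\end{proof}

The distribution of the point $(y(v),z(v))$ for a uniformly random vertex $v$ converges weakly, along a subsequence, to a probability measure $\pi$ on $[0,2h]^2$. Its mean is coordinatewise at most $(\alpha,\beta)$. Every neighborhood of a point in the support of $\pi$ contains the points of $\Omega(M)$ vertices. Hence, if \eqref{eq:either} failed for some points of the support, then, by continuity, $\Omega(M^k)$ sets would violate the first property in Claim~\ref{claim:comp}. We may therefore apply Lemma~\ref{lem:plane}. Exchanging the colors if necessary when $\alpha=\beta$, we find that $\pi$ has mass $\alpha$ at $(1,0)$ and mass $1-\alpha>0$ at $(0,2h)$.

Let $\rho=1/(2h)$ and put
\[A=\{v:|y(v)-1|<\rho\text{ and }z(v)<\rho\}\qquad\text{and}\qquad B=\{v:y(v)<\rho\}.\]
Then $|A|\ge(\alpha-o(1))M$ and $|B|=\Omega(M)$. Every $k$-set $e$ with $h$ vertices in $A$ and one in $B$ satisfies
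\[\Phi(y|_e)\le\frac{(h-1)(1+\rho)+\rho}{h}<1.\]
By the second property in Claim~\ref{claim:comp}, all but $o(M^k)$ of these sets lie in $Y$, which implies that $|A\setminus Y|=o(M)$. But $A\cap Y$ spans no blue edge, since $z$ is a cover of $Y$ and $z<1$ on $A$. As $|A\cap Y|\ge(\alpha-o(1))M$, this contradicts the choice of the sequence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Choose $\kappa$ sufficiently small in terms of $\lambda$ and $k$, let $d=\kappa$ and let $\delta\le\kappa$ be given by Lemma~\ref{lem:reduced}. For $\epsilon\le\delta/(4k)$, apply Lemma~\ref{lem:reg} to the red $k$-graph with $M_1=\lceil1/\delta\rceil$. The cluster size satisfies $L\ge(1-\epsilon)N/M\ge n/M_0$. Set
\[\alpha=\frac{hn}{hn+m/2}\qquad\text{and}\qquad\beta=\frac{hm}{hn+m/2}.\]
Then $\beta\le\alpha$ and $\alpha+\beta/(2h)=1$. By \eqref{eq:N}, we also have $\alpha N\ge hn-1$, $\beta N\ge hm-1$ and $2n\le N\le kn$.

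If the $(\epsilon,d)$-reduced graph has a red component with a packing of weight $w>(\alpha+\delta)M$, then
\[wL\ge(\alpha+\delta)(1-\epsilon)N\ge hn-1+\delta N-2\epsilon N\ge hn+\delta n,\]
so Case 1 holds. The same calculation applies to a blue packing of weight greater than $(\beta+\delta)M$.

Otherwise, Lemma~\ref{lem:reduced} gives a set of at least $(\alpha-\kappa)M$ clusters spanning at most $\kappa M^k$ edges of the reduced graph in some color $\chi$. Moreover, $\chi$ can be red only if $\beta\ge\alpha-\kappa$, which implies that $m\ge n/2$. Let $A$ be the union of these clusters. Then
\[|A|\ge(\alpha-\kappa)(1-\epsilon)N\ge hn-1-2\kappa N\ge(h-\lambda)n.\]
An edge of color $\chi$ inside $A$ lies in one of those at most $\kappa M^k$ tuples, lies in an irregular tuple, lies in a tuple where $\chi$ has density less than $d$, or meets some cluster twice. The number of such edges is therefore at most
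\[(\kappa+\epsilon+d+1/M)N^k\le4\kappa N^k\le\lambda\binom{|A|}{k},\]
where we used that $|A|\ge n\ge N/k$. Hence Case 2 holds.
\end{proof}

\end{document}
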